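\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\db}{\bar\partial}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[A Reproducing Kernel Thesis]{A Reproducing Kernel Thesis on Domains with Holomorphic Support Functions}
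\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the reproducing kernel thesis for compactness, for the whole Toeplitz algebra, on every bounded domain whose boundary points have holomorphic support functions in a fixed finite-dimensional space. This covers all analytic polyhedra and all domains defined by sums of squares of holomorphic functions, as well as convex and $C^2$ strongly pseudoconvex domains. On the same domains we prove the thesis for Carleson measures, and we show that uniformly continuous symbols generate the Toeplitz algebra.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that compactness of an operator on a Bergman space can be detected by the normalized reproducing kernels $k_z$ on a large class of domains. These domains need have no automorphisms, no boundary regularity and no known estimates for the Bergman kernel. We call a bounded domain $\Om\subset\C^n$ \emph{convex-type} if every boundary point has a holomorphic support function, and all of these functions can be taken from one finite-dimensional space. Every analytic polyhedron is convex-type, however degenerate, and so is every domain $\{\sum_j|F_j|^2<1\}$. The main result, Theorem~\ref{RKTC}, says that on such a domain every operator $T$ in the norm-closed Toeplitz algebra satisfies
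\begin{equation}\label{main}
T\text{ is compact}\quad\Longleftrightarrow\quad\lim_{z\to\partial\Om}\norm{Tk_z}=0.
\end{equation}
Following Mitkovski and Wick~\cite{MW}, we call this the reproducing kernel thesis (RKT) for compactness. We also prove the RKT for boundedness and for Schatten classes of positive Toeplitz operators (Theorem~\ref{RKT}). At the end of~\cite{MW} it is asked how generally the Toeplitz algebra is generated by uniformly continuous symbols. We show that this is so on every convex-type domain (Theorem~\ref{BUC}).

On the disc, Axler and Zheng~\cite{AZ} characterized compactness of finite sums of finite products of Toeplitz operators by the Berezin transform. Engli\v{s}~\cite{En} extended this to bounded symmetric domains. The full Toeplitz algebra was treated by Su\'arez~\cite{Su} on the ball, by Hagger~\cite{Ha} on bounded symmetric domains, and by Wang and Xia~\cite{WX} on smoothly bounded strongly pseudoconvex domains; see also~\cite{MSW,IMW}. The axioms of~\cite{MW} unify many results of this kind, but they call for a transitive family of involutions and for Rudin--Forelli estimates. More recently, single Toeplitz operators have been studied on $C^2$ strongly pseudoconvex domains~\cite{MZ} and for radial doubling weights~\cite{LW}. Positive ones have been studied in~\cite{BIG} on domains with bounded intrinsic geometry in the sense of Zimmer~\cite{Zi}. In all of the unweighted results, the domain looks the same near every point, up to uniform constants. Convex-type domains need not have this property, even when they are of finite type (Example~\ref{squares}). To our knowledge, \eqref{main} was not known on general analytic polyhedra or sum-of-squares domains even for one Toeplitz operator with nonnegative symbol.

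We construct a metric on $\Om$ with three properties. It has finite asymptotic dimension. The Bergman projection almost commutes with its slowly varying functions. Finally, its balls of a given radius have uniformly bounded mass for the measure $K(z,z)\,dV(z)$. The first two properties come from convex geometry and the Donnelly--Fefferman estimate. The third is the main difficulty, since the balls may degenerate as complex manifolds and the kernel may then carry logarithmic factors. We obtain it from the complex cells of Binyamini and Novikov~\cite{BN}, by proving a bound for the Bergman kernel that holds on all cells at once. The step from these properties to \eqref{main} follows the localization scheme of~\cite{Su,MW}, in the commutator form used in coarse geometry~\cite{ST,RW}.

Section~2 introduces convex-type domains, their metric, and the estimates for the projection. Section~3 contains the bound for the mass of balls. The RKT for boundedness is proved in Section~4. Section~5 contains the RKT for compactness and the theorem on uniformly continuous symbols.

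\section{Convex-type domains}

Let $\Om\subset\C^n$ be a bounded domain, $dV$ Lebesgue measure, and $P$ the orthogonal projection of $L^2(\Om)$ onto the Bergman space $A^2(\Om)$. We write $K_z$ for the reproducing kernel, and we put
$$
k_z=K_z/\norm{K_z},\qquad d\la(z)=\norm{K_z}^2dV(z).
$$
For any open set $Y$ let $K^Y(z)=\sup\{|f(z)|^2:f\in A^2(Y),\ \norm{f}\le1\}$, so that $K^\Om(z)=\norm{K_z}^2$. A bounded function is identified with its multiplication operator. The Toeplitz operator with symbol $u\in L^\infty(\Om)$ is $T_uf=P(uf)$, and $\TT_{L^\infty}$ is the norm-closed algebra generated by these operators. The constants implied by $\lesssim$ and $\simeq$ may depend on $\Om$ and on the space $\VV$ below.

We say that $\Om$ is \emph{convex-type} if there is a finite-dimensional space $\VV$ of holomorphic functions on a neighborhood $U$ of $\overline\Om$ with the following property:
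$$
\text{for each $p\in\partial\Om$ some $f\in\VV$ has $f(p)=0$ and $\re f>0$ on $\Om$.}
$$

We may assume that $U$ is connected and that $\VV$ contains the constants and the coordinates. Choose a basis $1,F_1,\dots,F_N$ of $\VV$. Put $F=(F_1,\dots,F_N)$, and let $Q$ be the interior of the convex hull of $F(\Om)$. The real part of a nonconstant element of $\VV$ has no maximum in $\Om$. This and the support functions give
\begin{equation}\label{proper}
F(\Om)\subset Q,\qquad F(\partial\Om)\cap Q=\emptyset .
\end{equation}
Thus $F$ is an injective proper map of $\Om$ into a bounded convex domain. In particular $\Om$ is pseudoconvex, and it is a component of $F^{-1}(Q)$. Conversely, suppose that \eqref{proper} holds for some map $F$ holomorphic near $\overline\Om$ and some open convex set $Q$. Then $\Om$ is convex-type, by the Hahn--Banach theorem.

\subsection{Some Examples}

\begin{example}
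Every bounded convex domain is convex-type. This includes the bounded symmetric domains in their standard realization. By the embedding theorem of Forn\ae ss~\cite{Fo}, every bounded strongly pseudoconvex domain with $C^2$ boundary is convex-type.
\end{example}

\begin{example}
Let $F_1,\dots,F_N$ be holomorphic on $U$. Every component of $\{\max_j|F_j|<1\}$ that is relatively compact in $U$ is convex-type. No condition on the differentials $dF_j$ is needed.
\end{example}

\begin{example}\label{squares}
The same holds for $\{\sum_j|F_j|^2<1\}$, and for $\{\Phi(F)<0\}$ with $\Phi$ any convex function. One such domain is Herbort's domain of finite type
$$
\{\re z_1+|z_1|^2+|z_2|^{2m}+|z_2z_3|^{2a}+|z_3|^{2m}<0\},\qquad 2a<m,
$$
whose Bergman metric has unbounded curvature~\cite{He2}. Logarithmic factors in the Bergman kernel of such domains were found in~\cite{He1}. Another is Edigarian's domain
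$$
\{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\},
$$
which is not Gromov hyperbolic~\cite{Ed}.
\end{example}

Products of convex-type domains are convex-type. So are the components of finite intersections, and the relatively compact components of preimages under holomorphic maps. From now on $\Om$ is convex-type, and $\VV,U,F,Q$ are as above.

\subsection{Geometric Decomposition of the Domain}

For $y\in Q$ define a compact convex body and a norm on $\C^N$ by
$$
Q_y^\circ=\{\ell\in(\C^N)^*:\re\ell(u-y)\le1\text{ for all }u\in Q\},\qquad
\norm{v}_y=\max_{\ell\in Q_y^\circ}|\ell(v)|.
$$
For $x,y\in Q$ the map
\begin{equation}\label{proj}
\ell\longmapsto\frac{\ell}{1-\re\ell(x-y)}
\end{equation}
is a bijection of $Q_y^\circ$ onto $Q_x^\circ$. Its real Jacobian is $(1-\re\ell(x-y))^{-2N-1}$. If $\ell_1,\dots,\ell_N\in Q_y^\circ$ maximize $|\det(\ell_1,\dots,\ell_N)|$, then Cramer's rule gives
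\begin{equation}\label{frame}
\max_i|\ell_i(v)|\le\norm{v}_y\le N\max_i|\ell_i(v)|.
\end{equation}
We record the point $y$ together with its norm in a single norm on $\C\times\C^N$, and we measure distance by comparing these norms:
$$
\nu_y(s,v)=|s|+\norm{v-sy}_y,\qquad
d(x,y)=\sup_{(s,v)\ne0}\abs{\log\frac{\nu_x(s,v)}{\nu_y(s,v)}}.
$$

\begin{lm}\label{metric}
Let $y\in Q$.
\begin{enumerate}
\item[(a)] If $t=\norm{x-y}_y<1$, then $x\in Q$ and $d(x,y)\le-\log(1-t)$.
\item[(b)] If $d(x,y)\le r$, then $\norm{x-y}_y\le e^r-1$ and $e^{-r}\norm{\cdot}_y\le\norm{\cdot}_x\le e^r\norm{\cdot}_y$.
\item[(c)] For $r,\eta>0$, a ball of radius $r$ in $(Q,d)$ is covered by at most $(1+2e^{2r}/\eta)^{2N}$ sets of the form $\{x:\norm{x-y_i}_{y_i}\le\eta\}$.
\item[(d)] The space $(Q,d)$ has finite asymptotic dimension. That is, there is $M$ such that for every $r>0$ one can cover $Q$ by sets $E_j$ of uniformly bounded diameter, with no point lying within distance $r$ of more than $M$ of them.
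\end{enumerate}
\end{lm}

\begin{proof}
(a) If $x\notin Q$, then $\re\ell(x-y)\ge1$ for some $\ell\in Q_y^\circ$. So $x\in Q$. By \eqref{proj},
$$
(1+t)^{-1}\norm{\cdot}_y\le\norm{\cdot}_x\le(1-t)^{-1}\norm{\cdot}_y .
$$
The triangle inequality then gives the same inequalities between $\nu_y$ and $\nu_x$.

(b) Compare $\nu_x$ and $\nu_y$ at $(1,x)$ and at $(0,v)$.

(c) Let $y$ be the center. Take a maximal subset of the ball that is $e^{-r}\eta$-separated for $\norm{\cdot}_y$. Apply (b) and compare volumes.

(d) By John's theorem, every norm on $\C^{N+1}$ is within a fixed distance of a Hermitian norm. The Hermitian norms form the symmetric space $GL(N+1,\C)/U(N+1)$, and on it our distance is comparable to the Riemannian one. So $(Q,d)$ embeds quasi-isometrically in this space. The quotient of a connected Lie group by a maximal compact subgroup has finite asymptotic dimension~\cite{CG,BD}, and (d) follows.
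\end{proof}

We transfer the metric to $\Om$ by $d(z,w)=d(F(z),F(w))$, and we write $D(z,r)$ for its open balls. By the lemma, $d$ induces the usual topology. Its balls are relatively compact in $\Om$, because $F$ is proper.

\begin{lm}\label{partition}
For every $r\ge1$ there are functions $\chi_j\ge0$ on $\Om$ with $\sum_j\chi_j^2=1$ and the following properties. Their supports $W_j$ form a locally finite family and have uniformly bounded diameters. Every finite sum $\sum\pm\chi_j$ is Lipschitz for $d$ with constant $\lesssim1/r$.
\end{lm}

\begin{proof}
Take the sets $E_j$ from Lemma~\ref{metric}(d), and put
$$
\phi_j=\Big(1-\frac2r\,d(F(\cdot),E_j)\Big)_+,\qquad\chi_j=\phi_j\Big(\sum_i\phi_i^2\Big)^{-1/2}.
$$
A ball of radius $r/2$ meets at most $M$ of the supports. Each $\phi_j$ is $2/r$-Lipschitz, and $\sum_i\phi_i^2\ge1$. The assertions follow.
\end{proof}

\subsection{Projection Operators on Convex-type Domains}

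We use two classical estimates for $\db$; see~\cite{Bl} for these formulations. On a pseudoconvex domain, let $\varphi$ be plurisubharmonic and let $\psi$ be smooth and plurisubharmonic. Let $\alpha$ be a $\db$-closed $(0,1)$-form with locally square integrable coefficients such that $i\bar\alpha\wedge\alpha\le H\,i\partial\db\psi$. By H\"ormander's theorem, $\db v=\alpha$ has a solution with
\begin{equation}\label{Hor}
\int|v|^2e^{-\varphi-\psi}dV\le\int He^{-\varphi-\psi}dV .
\end{equation}
If also $i\partial\psi\wedge\db\psi\le i\partial\db\psi$, then by the Donnelly--Fefferman theorem~\cite{DF,BC} it has a solution with
\begin{equation}\label{DoFe}
\int|v|^2e^{-\varphi}dV\le4\int He^{-\varphi}dV .
\end{equation}

\begin{prop}\label{comm}
If $\chi$ is a bounded real function on $\Om$ which is Lipschitz for $d$, then $\norm{[P,\chi]}\lesssim\Lip(\chi)$.
\end{prop}

\begin{proof}
We use the universal barrier of Nesterov and Nemirovskii~\cite{NN}. Put $q=2N+1$ and $\Psi(x)=q^{-1}\log\operatorname{vol}(Q_x^\circ)$. By \eqref{proj},
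$$
e^{q\Psi(x)}=\int_{Q_y^\circ}(1-\re\ell(x-y))^{-q}\,d\ell .
$$
Differentiate at $x=y$ in the direction $v$, and write $\E$ for the mean over $Q_y^\circ$. This gives $\partial_v\Psi=\frac12\E\,\ell(v)$ and
$$
\partial_v\db_v\Psi=\frac{q+1}4\E|\ell(v)|^2-\frac q4|\E\,\ell(v)|^2\ge\frac14\E|\ell(v)|^2\ge|\partial_v\Psi|^2 .
$$
Choose $\ell_0\in Q_y^\circ$ with $|\ell_0(v)|=\norm{v}_y$. The subset $\frac34\ell_0+\frac14Q_y^\circ$ of $Q_y^\circ$ has relative volume $4^{-2N}$, and $|\ell(v)|\ge\frac12\norm{v}_y$ on it. Hence $\partial_v\db_v\Psi\gtrsim\norm{v}_y^2$.

Let $\psi=\Psi\circ F$. By Lemma~\ref{metric}(a), for almost every $z$ and all $v$,
$$
|d\chi(v)|\le\Lip(\chi)\norm{F'(z)v}_{F(z)}.
$$
So for $f\in A^2(\Om)$ we may apply \eqref{DoFe} to $\alpha=f\db\chi$, with $\varphi=0$ and $H\simeq\Lip(\chi)^2|f|^2$. We obtain $\norm{(I-P)\chi P}\lesssim\Lip(\chi)$. Finally, $[P,\chi]$ is the difference between the adjoint of this operator and the operator itself.
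\end{proof}

\begin{prop}\label{local}
The following hold uniformly in $z\in\Om$.
\begin{enumerate}
\item[(a)] $|f(z)|^2\lesssim\norm{K_z}^2\int_{D(z,1)}|f|^2dV$ for all $f\in A^2(\Om)$.
\item[(b)] $k_z=Pg_z$, where $g_z$ vanishes off $D(z,1)$ and $\norm{g_z}\lesssim1$.
\item[(c)] $\int_{\Om\setminus D(z,R)}|k_z|^2dV\lesssim R^{-2}$ for $R\ge2$.
\end{enumerate}
In particular, $k_z\to0$ weakly as $z\to\partial\Om$.
\end{prop}

\begin{proof}
(a) Let $y=F(z)$ and take $\ell_i$ as in \eqref{frame}. Since $\re\ell_i(F-y)\le1$ on $\Om$, the functions
$$
h_i=\frac{\ell_i(F-y)}{2-\ell_i(F-y)}
$$
are holomorphic and bounded by $1$. They vanish at $z$. Fix a smooth function $\theta$ on $\C^N$ which equals $1$ near $0$ and is supported in the ball of radius $1/(10N)$. On the support of $\theta(h)$ we have $\norm{F-y}_y\le1/4$, so this support lies in $D(z,1)$.

Apply \eqref{Hor} to $\alpha=f\db(\theta(h))$ with $\varphi=2n\log|h|$ and $\psi=|h|^2$. The function $\varphi+\psi$ is uniformly bounded above on $\Om$, and uniformly bounded below on the support of $\alpha$. Hence $\norm{v}^2\lesssim\int_{D(z,1)}|f|^2dV$. Near $z$ the solution $v$ is holomorphic and $e^{-\varphi}$ is not integrable, so $v(z)=0$. Thus $\theta(h)f-v\in A^2(\Om)$ takes the value $f(z)$ at $z$, and (a) follows.

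(b) This is (a) combined with the Riesz representation theorem in $L^2(D(z,1))$.

(c) Let $\chi=\min\{1,(d(\cdot,z)-1)_+/(R-1)\}$. Then $\chi g_z=0$, so $\chi k_z=[\chi,P]g_z$. Now apply Proposition~\ref{comm}.

The last assertion follows from (c), because $D(z,R)$ leaves every compact set as $z\to\partial\Om$.
\end{proof}

\section{The mass of metric balls}

In a Bergman-type space the following fact comes from the invariance of $\la$. Here there is no invariance, and different balls may be very different complex manifolds. For instance, a ball may resemble a thin tube around a curve that is close to acquiring nodes.

\begin{thm}\label{mass}
For every $r>0$ we have $\sup_{z\in\Om}\la(D(z,r))<\infty$.
\end{thm}

We deduce it from a uniform estimate for analytic polyhedra. For $G\in\VV^N$ write
$$
|G|_\infty=\max_i|G_i|,\qquad Y_G=\{z\in U:|G(z)|_\infty<1\}.
$$

\begin{prop}\label{uniform}
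For every compact set $E\subset U$,
$$
\sup_{G\in\VV^N}\ \int_{E\cap\{|G|_\infty\le1/2\}}K^{Y_G}\,dV<\infty .
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mass}]
By Lemma~\ref{metric}(c), it suffices to bound the mass of
$$
S=\{z\in\Om:\norm{F(z)-y}_y\le1/(2N)\}
$$
uniformly in $y\in Q$. Put $G_i=N\ell_i(F-y)$, with $\ell_i$ as in \eqref{frame}. Then $|G|_\infty\le1/2$ on $S$. Also $Y_G\subset F^{-1}(Q)$, by Lemma~\ref{metric}(a). Since $\Om$ is a component of $F^{-1}(Q)$, the set $\Om\cap Y_G$ is a union of components of $Y_G$. Therefore $K^\Om\le K^{Y_G}$ on $S$, and Proposition~\ref{uniform} applies with $E=\overline\Om$.
\end{proof}

\subsection{Complex Cells}

We recall some definitions from~\cite{BN}. A \emph{cell} of length $0$ is a point. A cell $\CC$ of length $l$ consists of the points $(w',w)$ for which $w'$ lies in a cell $\BB$ of length $l-1$ and $w$ lies in a fiber of one of the four types
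$$
\{0\},\qquad\{|w|<|b|\},\qquad\{0<|w|<|b|\},\qquad\{|a|<|w|<|b|\}.
$$
Here $a=a(w')$ and $b=b(w')$ are bounded holomorphic functions on $\BB$ without zeros, and $|a|<|b|$.

The cell \emph{admits a $T$-extension} if $\BB$ does, and if $a,b$ continue to $\BB_T$ with the same properties. For $0\le t\le T$ we then obtain $\CC_t$ by replacing $\BB,a,b$ with $\BB_t,e^{-t}a,e^tb$. In~\cite{BN} this is called the $e^{-t}$-extension.

A holomorphic map $\pi$ from a cell of length $l$ into $\C^l$ is \emph{cellular} if its $j$-th component depends only on $w_1,\dots,w_j$ and is a monic polynomial of positive degree in $w_j$. Every point then has at most $\deg\pi$ preimages, where $\deg\pi$ is the product of these degrees.

We need the following special case of the Cellular Parameterization Theorem.

\begin{thm}[Binyamini--Novikov \cite{BN}]\label{CPT}
Let $\Delta\subset\C^l$ be a polydisc, and let $2\Delta$ be the concentric polydisc with doubled radii. Let $h_1,\dots,h_m$ be holomorphic near the closure of $2\Delta$, and let $T>0$. Then there are finitely many cells $\CC$ admitting $T$-extensions, with cellular maps $\pi:\CC_T\to2\Delta$, such that:
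\begin{enumerate}
\item the sets $\pi(\CC)$ cover $\Delta$;
\item each $h_k\circ\pi$ vanishes either identically or nowhere on $\CC_T$.
\end{enumerate}
\end{thm}

Call a cell \emph{annular} if all of its fibers, at every level, are of the fourth type. The next lemma is a form of the fundamental lemma of~\cite{BN}. We include its short proof.

\begin{lm}\label{osc}
Given $n$ and $\epsilon>0$, there is $T\ge5$ with the following property. Let $\CC$ be an annular cell of length $n$ admitting a $T$-extension, and let $g$ be holomorphic on $\CC_T$ and omit the values $0$ and $1$. Then $g(\CC_3)$ has spherical diameter at most $\epsilon$.
\end{lm}

\begin{proof}
Let $n=1$, and consider the two boundary circles of $\CC_{T-1}$. Each of $g$ and $g-1$ has the same winding number on both circles. Suppose that $|g|>1$ on one circle and $|g|<1$ on the other. On the first circle the winding numbers of $g$ and $g-1$ agree, and on the second that of $g-1$ is zero. So $g$ has winding number zero. Then $\log|g|$ has the same mean on both circles, which is a contradiction.

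Hence, after replacing $g$ by $1/g$ if necessary, each circle contains a point where $|g|\le1$. In the coordinate $\log w$, the unit discs centered on these circles lie over $\CC_T$. Schottky's theorem therefore bounds $|g|$ by an absolute constant on both circles, and so on $\CC_{T-1}$. By the Laurent expansion, $g$ differs from a constant by $O(e^{-T})$ on $\CC_3$.

For $n>1$, apply the case $n=1$ to each fiber. Apply the induction hypothesis to the function $g(w',b(w'))$ on the base.
\end{proof}

\subsection{The Bergman Kernel of a Cell}

The point of the next lemma is that the constant does not depend on the functions defining the cell.

\begin{lm}\label{cell}
If $\CC$ is an annular cell of length $n$ admitting a $3$-extension, then
$$
\int_{\CC}K^{\CC_3}\,dV\le C(n).
$$
\end{lm}

\begin{proof}
We prove a weighted statement, which is suited to induction. Call a positive continuous function $\omega$ on $\CC_3$ an \emph{$A$-weight} if
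$$
\omega(\gamma(\zeta))\le A\,\omega(\gamma(0))\quad\text{for all holomorphic }\gamma:\D\to\CC_3\text{ and all }|\zeta|\le1/2 .
$$
Let $d\sigma=|w_1\cdots w_n|^{-2}dV$. We claim that the restriction operator
$$
R:A^2(\CC_3,\omega\,d\sigma)\longrightarrow L^2(\CC,\omega\,d\sigma)
$$
has Hilbert--Schmidt norm at most $C(n,A)$. For $\omega=1$ the square of this norm is the integral in the lemma. The claim is trivial for $n=0$. In the inductive step all constants depend only on $n$ and $A$. We write $d\sigma(w)=|w|^{-2}dV(w)$ on the fibers.

Fix $w'\in\BB_3$. In the coordinate $\log w$, the fiber of $\CC_3$ is covered by a vertical strip. Let $w$ and $\tilde w$ have moduli in $[e^{-2}|a|,e^2|b|]$, and put $x=\abs{\log|w/\tilde w|}$. Suitable lifts of these points are at hyperbolic distance $O(\log(2+x))$ in the strip. Hence
\begin{equation}\label{growth}
\omega(w',w)\le C(2+x)^C\,\omega(w',\tilde w).
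\end{equation}
In particular, $\omega$ is comparable to a constant on each circle in this range.

Expand $f\in A^2(\CC_3,\omega\,d\sigma)$ as $f=\sum_{j\in\mathbb Z}f_j(w')w^j$. Define holomorphic functions $h_j$ and weights $\omega_j$ on $\BB_3$ by
\begin{align*}
h_j&=f_jb^j, & \omega_j&=\omega(w',b(w')) &&(j>0),\\
h_j&=f_ja^j, & \omega_j&=\omega(w',a(w')) &&(j<0),\\
h_0&=f_0, & \omega_0&=\int_{|a|<|w|<|b|}\omega(w',w)\,d\sigma(w).
\end{align*}
Parseval's identity on circles and \eqref{growth} give
\begin{align}
\int_{|a|<|w|<|b|}|f|^2\omega\,d\sigma(w)&\le C\sum_j|h_j|^2\omega_j,\label{upper}\\
\int_{e^{-3}|a|<|w|<e^3|b|}|f|^2\omega\,d\sigma(w)&\ge C^{-1}\sum_je^{2|j|}|h_j|^2\omega_j.\label{lower}
\end{align}
Indeed, for $j\ne0$ the bound in \eqref{upper} comes from $\int_0^\infty e^{-2|j|x}(2+x)^Cdx\le C'$. For \eqref{lower} use the annulus $e|b|<|w|<e^2|b|$ when $j>0$, and the annulus $e^{-2}|a|<|w|<e^{-1}|a|$ when $j<0$.

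Each $\omega_j$ is a $3A$-weight on $\BB_3$. For $j\ne0$ this is clear, since the graphs of $a$ and $b$ are holomorphic and lie in $\CC_3$. For $j=0$, let $\gamma:\D\to\BB_3$ be holomorphic, and let $L$ be a holomorphic branch of $\log(b/a)\circ\gamma$. Then
$$
\omega_0\circ\gamma=\re L\int_0^1\!\!\int_0^{2\pi}\omega\big(\gamma,\ b(\gamma)e^{-tL+i\vartheta}\big)\,d\vartheta\,dt .
$$
For each $t$ and $\vartheta$ the integrand is $\omega$ evaluated along a holomorphic disc in $\CC_3$. The factor $\re L$ is positive and harmonic, so it satisfies Harnack's inequality with constant $3$.

Let $R_j$ be the restriction operator for the cell $\BB$ and the weight $\omega_j$. By \eqref{lower}, the map $f\mapsto h_j$ has norm at most $Ce^{-|j|}$. Sum \eqref{upper} over an orthonormal basis and integrate over $\BB$. This gives
$$
\norm{R}_{HS}^2\le C\sum_je^{-2|j|}\norm{R_j}_{HS}^2,
$$
which is bounded by the induction hypothesis.
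\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
We may replace $E$ by a polydisc $\Delta$ such that the closure of $2\Delta$ lies in $U$. Put $F_0=1$. Every $G\in\VV^N$ can be written as
$$
G_i=g_i/s,\qquad g_i(c,z)=\sum_{k=0}^Nc_{ik}F_k(z),
$$
with $0<s<1$ and $|c_{ik}|<1$. Let $\epsilon$ be smaller than the spherical distance between $\{|\zeta|\le1/2\}$ and $\{|\zeta|\ge1\}$, and take $T$ from Lemma~\ref{osc}. Apply Theorem~\ref{CPT} once, to the functions $g_i$ and $g_i-s$ of the variables $(s,c,z)$, with the parameters $(s,c)$ listed first.

Now fix $G$, and hence $(s,c)$. Cellular maps are triangular, so $(s,c)$ has boundedly many preimages under the first components of each map. The part of a cell lying over such a preimage is a cell of length $n$ admitting a $T$-extension. Thus $\Delta$ is covered by at most $M$ sets $\pi(\CC)$, where:
\begin{itemize}
\item $\CC$ is a cell of length $n$, and $\pi:\CC_T\to U$ is cellular with $\deg\pi\le M$;
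\item each $G_i\circ\pi$ is constant or omits $0$ and $1$ on $\CC_T$;
\item $M$ does not depend on $G$.
\end{itemize}

It remains to bound the integral over $\pi(\CC)\cap\{|G|_\infty\le1/2\}$ for one such cell. If $\CC$ has a fiber $\{0\}$, then $\pi(\CC)$ is a null set. Otherwise, replace each disc or punctured disc of radius $|b|$ by the annulus $\delta|b|<|w|<|b|$. As $\delta\downarrow0$, these annular cells increase to $\CC$ up to a null set, and their extensions lie in $\CC_T$. By monotone convergence we may therefore assume that $\CC$ is annular.

We may also assume that $\pi(\CC)$ meets $\{|G|_\infty\le1/2\}$. Then Lemma~\ref{osc} shows that $\pi(\CC_3)\subset Y_G$. The map $f\mapsto(f\circ\pi)\det\pi'$ from $A^2(Y_G)$ to $A^2(\CC_3)$ has norm at most $M^{1/2}$. By Lemma~\ref{cell},
$$
\int_{\pi(\CC)}K^{Y_G}dV\le\int_\CC(K^{Y_G}\circ\pi)\,|\det\pi'|^2dV\le M\int_\CC K^{\CC_3}dV\le M\,C(n).\qedhere
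$$
\end{proof}

\begin{rem}
If $\VV$ consists of polynomials of degree at most $m$ and $U=\C^n$, there is a proof of Proposition~\ref{uniform} without cells. Let $\mathcal E$ be the space of entire functions that are square integrable for the weight $(1+|G|^2)^{-n-1}$. Its elements are polynomials of degree at most $m(n+1)$.

Let $|G(z)|_\infty\le1/2$ and $f\in A^2(Y_G)$. Take a cutoff $\theta$ supported in the unit polydisc and equal to $1$ on $\{|\cdot|_\infty\le3/4\}$. Apply \eqref{Hor} on $\C^n$ to $f\db(\theta(G))$, with $\varphi=2n\log|G-G(z)|$ and $\psi=\log(1+|G|^2)$. This produces an element of $\mathcal E$ with value $f(z)$ at $z$ and norm $\lesssim\norm{f}$. So $K^{Y_G}(z)$ is dominated by the kernel of $\mathcal E$ at $z$, and the integral in the proposition is $\lesssim\dim\mathcal E$. The bound depends only on $n$ and $m$.
\end{rem}

\section{Reproducing kernel thesis for boundedness}

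Let $\mu$ be a positive Radon measure on $\Om$, and put $\tilde\mu(z)=\int|k_z|^2d\mu$. If the form $\int|f|^2d\mu$ is bounded on $A^2(\Om)$, we call $\mu$ a Carleson measure and denote the associated operator by $T_\mu$. We write $S_p$ for the Schatten classes.

\begin{thm}\label{RKT}
Let $\Om$ be a convex-type domain.
\begin{enumerate}
\item[(a)] $\mu$ is a Carleson measure if and only if $\tilde\mu$ is bounded. In that case $\norm{T_\mu}\simeq\sup\tilde\mu$.
\item[(b)] For a Carleson measure, $T_\mu$ is compact if and only if $\tilde\mu(z)\to0$ as $z\to\partial\Om$.
\item[(c)] For $1\le p<\infty$, $T_\mu\in S_p$ if and only if $\tilde\mu\in L^p(\la)$. In that case $\norm{T_\mu}_{S_p}\simeq\norm{\tilde\mu}_{L^p(\la)}$.
\end{enumerate}
\end{thm}

For smoothly bounded strongly pseudoconvex domains, part (a) can be found in~\cite{AS}. For domains with bounded intrinsic geometry, see~\cite{BIG}.

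\begin{proof}
By Proposition~\ref{local}(c), we can fix $R$ so that every $k_z$ has at least half of its mass in $D(z,R)$. Define
$$
\mathcal Mg(w)=\int_{D(w,R+1)}g\,d\la .
$$
For $z\in D(w,1)$ we have $\norm{K_z}^2\le2\int_{D(w,R+1)}|K_y(z)|^2dV(y)$. Integrating against $\mu$ gives
$$
\int_{D(w,1)}\norm{K_z}^2d\mu(z)\le2\,\mathcal M\tilde\mu(w).
$$
By Proposition~\ref{local}(a) and Fubini's theorem,
\begin{equation}\label{dom}
\int|f|^2d\mu\lesssim\int|f|^2\,\mathcal M\tilde\mu\,dV,\qquad f\in A^2(\Om).
\end{equation}

The kernel of $\mathcal M$ is symmetric. By Theorem~\ref{mass}, $\mathcal M$ is therefore bounded on $L^p(\la)$ for $1\le p\le\infty$, and it maps $L^p(\la)$ into $L^\infty$. It also preserves the class of bounded functions that tend to zero at $\partial\Om$. Toeplitz operators with symbols in that class are compact. Moreover $\norm{T_g}_{S_p}\le\norm{g}_{L^p(\la)}$, by interpolation between $p=1$ and $p=\infty$. So \eqref{dom} gives the sufficiency and the upper bounds in all three parts.

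Conversely, $\tilde\mu(z)=\ip{T_\mu k_z}{k_z}$. This gives the necessity in (a), and also in (b) because $k_z\to0$ weakly. For (c), Jensen's inequality gives
$$
\int\tilde\mu^p\,d\la\le\int\ip{T_\mu^pk_z}{k_z}d\la(z)=\operatorname{tr}T_\mu^p .\qedhere
$$
\end{proof}

\section{Reproducing kernel thesis for compactness}

We write $\norm{T}_e$ for the distance from $T$ to the compact operators.

\begin{thm}\label{RKTC}
Let $\Om$ be a convex-type domain and let $T\in\TT_{L^\infty}$. Then
\begin{equation}\label{ess}
\norm{T}_e=\lim_{r\to\infty}\ \limsup_{z\to\partial\Om}\ \norm{TP\,1_{D(z,r)}}.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is compact;
\item[(b)] $\norm{Tk_z}\to0$ as $z\to\partial\Om$;
\item[(c)] for every $r>0$, $\sup_{w\in D(z,r)}|\ip{Tk_z}{k_w}|\to0$ as $z\to\partial\Om$.
\end{enumerate}
\end{thm}

For strong Bergman-type spaces, the equivalence of (a) and (b) was proved in~\cite{MW}. Conditions of the form (c) appear in~\cite{IMW} for the ball and for Fock spaces. The proof rests on the following localization property. In it, $\chi_j$ and $W_j$ are the functions and supports given by Lemma~\ref{partition} for the parameter $r$.

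\begin{prop}\label{loc}
Let $T\in\TT_{L^\infty}$, and let $S=TP$, regarded as an operator on $L^2(\Om)$. Put $S_r=\sum_j\chi_jS\chi_j$.
\begin{enumerate}
\item[(a)] $\norm{S-S_r}\to0$ as $r\to\infty$. If $T=T_u$, then $\norm{S-S_r}\lesssim\norm{u}_\infty/r$.
\item[(b)] Each $\chi_jS\chi_j$ is compact. For every set of indices $J$,
$$
\Big\|\sum_{j\in J}\chi_jS\chi_j\Big\|\le\sup_{j\in J}\norm{1_{W_j}S1_{W_j}}\le C(r)\sup_{j\in J}\ \sup_{z,w\in W_j}|\ip{Tk_z}{k_w}| ,
$$
where $C(r)$ does not depend on $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $\iota_rf=(\chi_jf)_j$ is an isometry of $L^2(\Om)$ into $L^2(\Om)\otimes\ell^2$, and $S_r=\iota_r^*(S\otimes I)\iota_r$. For a bounded operator $X$ on $L^2(\Om)$ put
$$
\delta_r(X)=\norm{(X\otimes I)\iota_r-\iota_rX}.
$$
This is a seminorm, and it vanishes on multiplication operators. It satisfies
$$
\delta_r(X)\le2\norm X,\qquad\delta_r(XY)\le\norm X\delta_r(Y)+\delta_r(X)\norm Y .
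$$
For a finite set of indices, average over all choices of signs. By Lemma~\ref{partition} and Proposition~\ref{comm},
$$
\sum_j\norm{[P,\chi_j]f}^2=\E\,\Big\|\Big[P,\sum_j\pm\chi_j\Big]f\Big\|^2\lesssim r^{-2}\norm f^2 .
$$
Hence $\delta_r(P)\lesssim1/r$, and so $\delta_r(PuP)\lesssim\norm u_\infty/r$. The operators $X$ with $\delta_r(X)\to0$ form a norm-closed algebra, which therefore contains $S$. Since $\norm{S-S_r}\le\delta_r(S)$, part (a) follows.

(b) The first inequality holds because $\iota_r$ is an isometry. The integral kernel of $S$ is $\ip{TK_z}{K_w}$, so
$$
\norm{1_{W_j}S1_{W_j}}_{HS}^2=\int_{W_j}\int_{W_j}|\ip{Tk_z}{k_w}|^2d\la(z)\,d\la(w).
$$
By Theorem~\ref{mass}, $C(r)=\sup_j\la(W_j)$ is finite. This gives the compactness and the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RKTC}]
Finite sums of the operators $\chi_jS\chi_j$ are compact. So Proposition~\ref{loc} gives
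\begin{equation}\label{tail}
\norm T_e\le\norm{S-S_r}+\limsup_{j\to\infty}\norm{1_{W_j}S1_{W_j}} .
\end{equation}
For fixed $r$, the sets $W_j$ have uniformly bounded diameters and leave every compact set. Letting $r\to\infty$, we see that $\norm T_e$ is at most the right side of \eqref{ess}.

For the reverse inequality, note that the projections $1_{D(z,r)}$ tend to zero strongly as $z\to\partial\Om$. Hence $\norm{XP1_{D(z,r)}}\to0$ for every compact $X$. The right side of \eqref{ess} is therefore at most $\norm{T-X}$, and \eqref{ess} follows.

Condition (a) implies (b) because $k_z\to0$ weakly, and (b) clearly implies (c). Assume (c). By Proposition~\ref{loc}(b), the last term in \eqref{tail} is zero for every $r$. By Proposition~\ref{loc}(a), $\norm T_e=0$.
\end{proof}

Let $H_uf=(I-P)(uf)$ be the Hankel operator with symbol $u$.

\begin{cor}
Let $\Om$ be a convex-type domain.
\begin{enumerate}
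\item[(a)] A positive operator $T\in\TT_{L^\infty}$ is compact if and only if its Berezin transform $\ip{Tk_z}{k_z}$ tends to zero at $\partial\Om$.
\item[(b)] For $u\in L^\infty(\Om)$, $H_u$ is compact if and only if $\norm{H_uk_z}\to0$ as $z\to\partial\Om$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) use $\norm{Tk_z}^2\le\norm T\ip{Tk_z}{k_z}$. For (b) apply (a) to $H_u^*H_u=T_{|u|^2}-T_{\bar u}T_u$.
\end{proof}

We turn to the question about symbols raised in~\cite{MW}. Let $\TT_{\mathrm{BUC}}$ be the norm-closed algebra generated by the Toeplitz operators whose symbols are bounded and uniformly continuous for the Bergman distance of $\Om$.

\begin{thm}\label{BUC}
Let $\Om$ be a convex-type domain and let $u\in L^\infty(\Om)$. Then $T_u$ is a norm limit of operators $T_v$, where $\norm v_\infty\le\norm u_\infty$ and $v$ is Lipschitz for the Bergman distance. In particular,
$$
\TT_{L^\infty}=\TT_{\mathrm{BUC}} .
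$$
\end{thm}

On the ball this is due to Su\'arez~\cite{Su}, who used higher order Berezin transforms. Related approximation theorems for bounded symmetric domains are in~\cite{De}. We average the symbol against $\la$ instead.

\begin{proof}
Assume $\norm u_\infty\le1$. Consider the metric
$$
\varrho(z,w)=\norm{k_z\otimes k_z-k_w\otimes k_w}=\big(1-|\ip{k_z}{k_w}|^2\big)^{1/2}.
$$
It is dominated by the Bergman distance, because the Bergman metric is the pullback of the Fubini--Study metric under $z\mapsto[K_z]$. So it suffices to make $v$ Lipschitz for $\varrho$.

By Proposition~\ref{local}(c), there is $R_0$ such that $\varrho(z,w)\le1/2$ implies $d(z,w)\le R_0$. Fix $z_0$ and put $B=D(z_0,R_0+2)$. By Proposition~\ref{local}(b), the vectors $k_z$ with $\varrho(z,z_0)\le1/2$ lie in the image under $P1_B$ of a ball of fixed radius in $L^2(\Om)$. By Theorem~\ref{mass},
$$
\norm{P1_B}_{HS}^2=\la(B)\lesssim1 .
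$$
So $P1_B$ is within any $\epsilon$ of an operator of rank $\lesssim\epsilon^{-2}$. Since $\varrho(z,w)\le2\norm{k_z-k_w}$, it follows that a $\varrho$-ball of radius $1/2$ contains at most $M(\eta)$ points that are $\eta$-separated for $\varrho$. The number $M(\eta)$ does not depend on $z_0$.

Let $0<\eta<1/8$, and let $\{z_i\}$ be a maximal $\eta$-separated set for $\varrho$. Normalize the functions $(2\eta-\varrho(\cdot,z_i))_+$ to a partition of unity $\{\phi_i\}$, and put
$$
c_i=\frac{\int u\phi_i\,d\la}{\int\phi_i\,d\la},\qquad v=\sum_ic_i\phi_i .
$$
At most $M(\eta)$ of the $\phi_i$ are nonzero at any point. Hence $v$ is Lipschitz for $\varrho$, and $|v|\le1$.

Fix $z,w\in\Om$ and put $\Theta(y)=\ip{k_z}{k_y}\ip{k_y}{k_w}$. Then
$$
\ip{T_{u-v}k_z}{k_w}=\sum_i\int(u-c_i)\phi_i\,\Theta\,d\la .
$$
We have $\int(u-c_i)\phi_i\,d\la=0$, and $|\Theta-\Theta(z_i)|\le2\eta$ on the support of $\phi_i$. Let $R\ge R_0+2$. The terms with $z_i\in D(z,R)$ contribute at most $4\eta\,\la(D(z,R+R_0))$. By Proposition~\ref{local}(c), the remaining terms contribute at most
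$$
2\int_{\Om\setminus D(z,R-R_0)}|k_z||k_w|\,dV\lesssim\frac1{R-R_0}.
$$
Choose $R$ large and then $\eta$ small, using Theorem~\ref{mass}. We conclude that
$$
\sup_{z,w\in\Om}|\ip{T_{u-v}k_z}{k_w}|\longrightarrow0\qquad\text{as }\eta\to0 .
$$
Finally, Proposition~\ref{loc} gives, for every $r\ge1$,
$$
\norm{T_{u-v}}\lesssim\frac1r+C(r)\sup_{z,w\in\Om}|\ip{T_{u-v}k_z}{k_w}| .
$$
Let $\eta\to0$ and then $r\to\infty$.
\end{proof}

\begin{rem}
The test in Theorem~\ref{RKTC} is the one used in~\cite{MW}. For operators that are not positive, we do not claim that the diagonal values $\ip{Tk_z}{k_z}$ suffice. They do suffice on the domains treated in~\cite{Su,Ha,WX}, whereas they can fail for products of Toeplitz operators on weighted spaces of the disc~\cite{LW}. We also make no claim about domains without support functions, such as the one of Kohn and Nirenberg~\cite{KN}.
\end{rem}

\end{document}
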